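\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eins}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\uK}{\underline{K}}
\newcommand{\ob}{\mathrm{ob}}
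\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[Rokhlin $G$-kernels and Baire category]{A short proof of the classification of $G$-kernels with the Rokhlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$, Gir\'on Pacheco and Szab\'o classified the Rokhlin $G$-kernels on UCT Kirchberg algebras by their lifting obstruction and their K-theory modules. We deduce their theorem directly from the Kirchberg--Phillips theorem and the UCT. One averaging formula shows that the cocycle conjugacy class of a Rokhlin anomalous action is comeagre among all anomalous actions with the same invariants, so there is at most one such class. The proof needs neither an equivariant intertwining argument, nor total K-theory, nor cohomological triviality of the K-groups. A short supplement treats classifiable stably finite C$^*$-algebras of real rank zero.
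\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A \emph{$G$-kernel} on an operator algebra $A$ is a homomorphism $\alpha$ from a group $G$ to $\Out(A)$. If $A$ is a factor or a simple C$^*$-algebra, then $\alpha$ has a \emph{lifting obstruction} $\ob(\alpha)\in H^3(G,\bT)$. By work of Connes, Jones and Ocneanu \cite{CO77,JO80,OC85}, this is the only invariant of an injective kernel of a countable amenable group on the hyperfinite II$_1$ factor.

For C$^*$-algebras one must also record the action on K-theory. Izumi proved that this action classifies finite group actions with the Rokhlin property on unital UCT Kirchberg algebras \cite{IZU04I,IZU04II}. Gir\'on Pacheco treated Rokhlin $G$-kernels on algebras that absorb $M_{|G|^\infty}$ \cite{GP23}, and Gir\'on Pacheco and Szab\'o recently removed the absorption hypothesis \cite[Theorem A]{GPS26}. The purpose of this paper is to give a short proof of their theorem; see Corollary \ref{cor:kernels}.

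\begin{introtheorem}\label{thm:A}
Let $G$ be a finite group, and let $A$ and $B$ be UCT Kirchberg algebras, either both unital or both non-unital. Two $G$-kernels $\alpha\colon G\to\Out(A)$ and $\beta\colon G\to\Out(B)$ with the Rokhlin property are conjugate if and only if $\ob(\alpha)=\ob(\beta)$ and there is an isomorphism of graded $G$-modules $K_*(A)\to K_*(B)$, which in the unital case sends $[\eins_A]$ to $[\eins_B]$.
\end{introtheorem}

The proof in \cite{GPS26} has two parts. The first classifies lifts of Rokhlin $G$-kernels by total K-theory. It develops Murray--von Neumann equivalence for so-called $G$-coherent morphisms, proves existence and uniqueness theorems for these, and applies the Elliott intertwining for tensor category actions from \cite{GINE23}. The second part passes from total to ordinary K-theory along the lines of \cite{IZU04II}. It shows that the K-groups are completely cohomologically trivial, and then constructs equivariant splittings of the K\"unneth sequences that respect the Bockstein operations.

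We use neither part, nor any other classification theorem for group actions. After cutting down to a corner and applying the Kirchberg--Phillips theorem, we may suppose that $A=B$ is unital and that $K_*(\alpha)=K_*(\beta)$. Choose lifts of the two kernels and a Rokhlin tower $(p_k)_{k\in G}$ for $\beta$, and consider
\[
\Phi\colon A\to A_\infty,\qquad \Phi(a)=\sum_{k\in G}p_k\,\beta_k\alpha_k^{-1}(a).
\]
The proof consists of three observations.
\begin{enumerate}[leftmargin=*]
\item The map $\Phi$ agrees on K-theory with the inclusion of $A$. Since $\Ext^1_\bZ$ is right exact, this already forces $\Phi$ to lift to a sequence of automorphisms acting trivially on K-theory (Proposition \ref{prop:patching}). Thus we never need to know whether $\beta_k\alpha_k^{-1}$ is approximately inner, which is the question that total K-theory would answer.
\item If the two lifts have the same $3$-cocycle, then $\Phi$ intertwines them up to explicit unitaries that satisfy the cocycle identity exactly (Lemma \ref{lem:average}).
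\item Consequently $\beta$ can be moved arbitrarily close to $\alpha$ by a cocycle conjugacy, and by a small one if it was close to $\alpha$ already. This makes the orbit of $\beta$ comeagre in a suitable Polish space (Theorem \ref{thm:generic}). The same holds for $\alpha$, and two comeagre sets meet.
\end{enumerate}
The only deep inputs are the UCT and the Kirchberg--Phillips theorem, both non-equivariant. We use the latter in the form that permits any properly infinite unital codomain.

The theorem of Gir\'on Pacheco and Szab\'o has a version that includes stably finite algebras \cite[Corollary 5.8]{GPS26}. We recover it by applying the same average to KK-classes.

\begin{introtheorem}\label{thm:B}
Let $G$ be a finite group, and let $A$ and $B$ be unital, simple, separable, nuclear, $\cZ$-stable UCT C$^*$-algebras of real rank zero. Two Rokhlin $G$-kernels $\alpha$ on $A$ and $\beta$ on $B$ are conjugate if and only if $\ob(\alpha)=\ob(\beta)$ and there is an isomorphism of graded $G$-modules $K_*(A)\to K_*(B)$ that is a unital order isomorphism on $K_0$.
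\end{introtheorem}

The cohomology vanishing and range theorems of \cite{GPS26} are separate results, which are neither used nor reproved here.

Several ingredients have antecedents. Averaging over a Rokhlin tower is the basic technique of \cite{IZU04I} and \cite{GASA16}. The unitaries in Lemma \ref{lem:average} are a simpler form of elements in the proof of \cite[Lemma 3.4]{GPS26}, where the two $3$-cocycles cancel in the same way. Lifting a $*$-homomorphism by first lifting its KK-class is familiar from the study of weak semiprojectivity; see \cite[Section 3]{DA09}, and also \cite{LIN07,SP07}. The criterion for a comeagre orbit is standard in descriptive set theory \cite{EF65,KR07}; here it takes the place of an intertwining argument in the style of Evans and Kishimoto \cite{EK97}. Genericity of Rokhlin actions on UHF-stable algebras is due to Phillips \cite[Theorem 5.17]{PH12}, and Polish spaces of cocycle actions appear in \cite[Section 10]{SWZ19}. Restriction of $G$-kernels to corners is used in \cite[Lemma 3.4]{EVGI23} and \cite[Section 6]{GPS26}. The main new point is that one can work with all K-theoretically trivial automorphisms in place of the approximately inner ones.

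Section \ref{sec:prelims} fixes the terminology and states the results we quote. Sections \ref{sec:patching} and \ref{sec:generic} contain the three observations above, and Section \ref{sec:class} derives Theorem \ref{thm:A}. Section \ref{sec:finite} is needed only for Theorem \ref{thm:B}.

\section{Preliminaries}\label{sec:prelims}

\begin{notation}
The group $G$ is always finite. For a C$^*$-algebra $A$ we put $A_\infty=\ell^\infty(A)/c_0(A)$. We write $\pi\colon\ell^\infty(A)\to A_\infty$ for the quotient map and $\delta\colon A\to\ell^\infty(A)$ for the embedding by constant sequences, and we regard $A$ as a subalgebra of $A_\infty$ via $\iota=\pi\delta$. Automorphisms of $A$ act coordinatewise on $\ell^\infty(A)$ and $A_\infty$. A sequence of maps $\varphi_n\colon A\to A$ \emph{represents} $\Phi\colon A\to A_\infty$ if $\Phi(a)=\pi((\varphi_n(a))_n)$ for all $a\in A$. If $A$ is unital, then by functional calculus projections and unitaries in matrix algebras over $A_\infty$ lift to projections and unitaries over $\ell^\infty(A)$.

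The KK-class of a $*$-homomorphism $\varphi$ is $[\varphi]$, and $x_*$ is the map on K-theory induced by a KK-class $x$. Kasparov products are written in the order of composition of maps.
\end{notation}

We record a standard diagonal argument.

\begin{lemma}\label{lem:diagonal}
If $A$ is unital and separable, then approximately unitarily equivalent $*$-homomorphisms $\Phi,\Psi\colon A\to A_\infty$ are unitarily equivalent.
\end{lemma}
\begin{proof}
Represent $\Phi$ and $\Psi$ by sequences of set maps $\varphi_n$ and $\psi_n$, and let $(a_i)$ be dense in $A$. For each $m$ there are unitaries $z_{m,n}\in A$ and an integer $n_m$ such that $\|z_{m,n}\psi_n(a_i)z_{m,n}^*-\varphi_n(a_i)\|<1/m$ for $i\le m$ and $n\ge n_m$. We may take $n_1<n_2<\cdots$. The unitaries $z_n=z_{m,n}$, for $n_m\le n<n_{m+1}$, define $z\in\cU(A_\infty)$ with $\Ad(z)\Psi=\Phi$.
\end{proof}

\subsection{Anomalous actions and Rokhlin towers}

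\begin{definition}
Let $\omega\in Z^3(G,\bT)$. An \emph{$\omega$-anomalous action} on $A$ is a pair $(\alpha,u)\in\Aut(A)^G\times\cU\cM(A)^{G\times G}$ satisfying, for all $g,h,k\in G$,
\begin{align}
\alpha_g\alpha_h&=\Ad(u_{g,h})\alpha_{gh},\label{eq:mult}\\
\alpha_g(u_{h,k})u_{g,hk}&=\omega(g,h,k)\,u_{g,h}u_{gh,k}.\label{eq:anomaly}
\end{align}
\end{definition}

We impose no normalisation on $u$. An isomorphism $\varphi\colon A\to B$ and a family $v\in\cU\cM(A)^G$ produce new $\omega$-anomalous actions
\begin{equation}\label{eq:moves}
\begin{aligned}
\varphi\cdot(\alpha,u)&=\big(\varphi\alpha_g\varphi^{-1},\ \varphi(u_{g,h})\big),\\
v\cdot(\alpha,u)&=\big(\Ad(v_g)\alpha_g,\ v_g\alpha_g(v_h)u_{g,h}v_{gh}^*\big).
\end{aligned}
\end{equation}
For $x=(\alpha,u)$ one has $v'\cdot(v\cdot x)=(v'v)\cdot x$ and $\varphi\cdot(v\cdot x)=\varphi(v)\cdot(\varphi\cdot x)$. A \emph{cocycle conjugacy} from $(\alpha,u)$ on $A$ to $(\beta,w)$ on $B$ is a pair consisting of an isomorphism $\varphi\colon A\to B$ and a family $v\in\cU\cM(B)^G$ with $\varphi\cdot(\alpha,u)=v\cdot(\beta,w)$. By the preceding identities, cocycle conjugacies can be composed and inverted.

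\begin{remark}\label{rem:lifts}
Let $A$ be simple, so that $\cM(A)$ has trivial centre. Given a $G$-kernel on $A$, choose representing automorphisms $\alpha_g$ and unitaries satisfying \eqref{eq:mult}. Then \eqref{eq:anomaly} holds for a unique $\omega\in Z^3(G,\bT)$, and we call $(\alpha,u)$ a \emph{lift} of the kernel. The class of $\omega$ is independent of the choices; it is the lifting obstruction. Multiplying $u$ by a $\bT$-valued $2$-cochain multiplies $\omega$ by its coboundary. Hence two kernels with the same obstruction have $\omega$-anomalous lifts for a common $\omega$. Kernels are \emph{conjugate} if an isomorphism of the algebras carries one to the other. This is the case whenever they have cocycle conjugate lifts.
\end{remark}

For separable $A$, let $F_\infty(A)$ be the quotient of $A_\infty\cap A'$ by the annihilator of $A$. This is a unital C$^*$-algebra on which $\Out(A)$ acts, and it equals $A_\infty\cap A'$ if $A$ is unital.

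\begin{definition}
A $G$-kernel or anomalous action $\alpha$ on a separable C$^*$-algebra $A$ has the \emph{Rokhlin property} if $\sum_{k\in G}\alpha_k(p)=\eins$ for some projection $p\in F_\infty(A)$. The projections $p_k=\alpha_k(p)$ are then pairwise orthogonal and satisfy $\alpha_g(p_k)=p_{gk}$. We call them a \emph{Rokhlin tower}.
\end{definition}

\subsection{KK-theory and classification of morphisms}

If a separable C$^*$-algebra $A$ satisfies the UCT \cite{RS87}, then for every $\sigma$-unital $D$ there is an exact sequence
\begin{equation}\label{eq:UCT}
0\to\Ext(K_*(A),K_{*+1}(D))\to KK(A,D)\to\Hom(K_*(A),K_*(D))\to0,
\end{equation}
natural in $D$, whose surjection is $x\mapsto x_*$. If $D$ is also separable and satisfies the UCT, then $x$ is invertible as soon as $x_*$ is \cite[Proposition 7.3]{RS87}.

\begin{theorem}[Kirchberg--Phillips; see {\cite[Theorems A, B and C]{GA24}}]\label{thm:KP}
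Let $A$ be a unital Kirchberg algebra and $D$ a unital C$^*$-algebra with properly infinite unit. Let $x\in KK(A,D)$ satisfy $x_*[\eins_A]=[\eins_D]$. Then $x=[\psi]$ for a unital $*$-homomorphism $\psi\colon A\to D$, which is unique up to approximate unitary equivalence. If $D$ is a Kirchberg algebra and $x$ is invertible, then $\psi$ can be chosen to be an isomorphism.
\end{theorem}

Here $D$ need not be separable. The statements in \cite{GA24} concern full, nuclear, strongly $\cO_\infty$-stable maps. Every unital $*$-homomorphism from $A$ has these properties, because $A$ is simple, nuclear and $\cO_\infty$-stable.

\subsection{Comeagre orbits}

The following criterion is well known; compare \cite[Section 3]{KR07}.

\begin{lemma}\label{lem:Baire}
Let a Polish group $\Gamma$ act continuously on a Polish space $X$. Suppose that $y\in X$ has dense orbit, and that $\overline{Wy}$ has non-empty interior for every neighbourhood $W$ of the identity. Then $\Gamma y$ is comeagre in $X$.
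\end{lemma}
\begin{proof}
Suppose that countably many closed sets $C_n$ cover $\Gamma y$. By Baire's theorem, one of the closed sets $\{\gamma:\gamma y\in C_n\}$ contains a translate $\gamma_0W$ of a neighbourhood of the identity. Then $C_n\supseteq\gamma_0\overline{Wy}$ has non-empty interior. Thus $\Gamma y$ is not meagre. Being analytic, it has the Baire property \cite[Theorem 21.6]{KE95}, so it is comeagre in some non-empty open set $O$. It is then comeagre in the open set $\Gamma O$, which is a countable union of translates of $O$. Finally, $\Gamma O$ is dense because it contains $\Gamma y$.
\end{proof}

\section{Patching automorphisms}\label{sec:patching}

In this section and the next, $A$ is unital and separable. We give $\Aut(A)$ the point-norm topology and $\cU(A)$ the norm topology; both are Polish groups.

\begin{definition}\label{def:patching}
Let $N\subseteq\Aut(A)$ be a closed normal subgroup containing $\Inn(A)$. We say that $N$ \emph{admits patching} if, for all $\theta_1,\dots,\theta_r\in N$ and all projections $p_1,\dots,p_r\in A_\infty\cap A'$ with sum $\eins$, the unital $*$-homomorphism
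\begin{equation}\label{eq:patch}
\Phi\colon A\to A_\infty,\qquad\Phi(a)=\sum_kp_k\theta_k(a),
\end{equation}
is represented by a sequence in $N$.
\end{definition}

Let $\Aut_K(A)$ be the group of automorphisms that induce the identity on $K_*(A)$. It is closed and normal, and it contains $\Inn(A)$. To see that it admits patching, we first lift at the level of KK-theory.

\begin{lemma}\label{lem:KKlift}
Suppose that $A$ satisfies the UCT and that $x\in KK(A,A_\infty)$ has $x_*=\iota_*$. Then there is $\tilde x\in KK(A,\ell^\infty(A))$ with $[\pi]\tilde x=x$ and $\tilde x_*=\delta_*$.
\end{lemma}
\begin{proof}
By \eqref{eq:UCT}, the class $x-[\iota]$ lies in $\Ext(K_*(A),K_{*+1}(A_\infty))$. The map $\pi_*$ is surjective because projections and unitaries lift, and $\Ext(M,-)$ preserves surjections for every abelian group $M$. Hence $x-[\iota]=[\pi]e$ for some $e\in\Ext(K_*(A),K_{*+1}(\ell^\infty(A)))$. Take $\tilde x=[\delta]+e$.
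\end{proof}

\begin{proposition}\label{prop:patching}
If $A$ is a unital UCT Kirchberg algebra, then $\Aut_K(A)$ admits patching.
\end{proposition}
\begin{proof}
Let $\Phi$ be as in \eqref{eq:patch}, with $\theta_k\in\Aut_K(A)$. The $*$-homomorphisms $\mu_k\colon A\to A_\infty$, $\mu_k(a)=p_ka$, have orthogonal ranges and sum $\iota$. Therefore
\[
\Phi_*=\sum_k(\mu_k)_*(\theta_k)_*=\sum_k(\mu_k)_*=\iota_*.
\]
The units of $\ell^\infty(A)$ and $A_\infty$ are properly infinite, since that of $A$ is. By Lemma \ref{lem:KKlift} and the existence part of Theorem \ref{thm:KP}, there is a unital $*$-homomorphism $\psi=(\psi_n)_n\colon A\to\ell^\infty(A)$ with $[\pi\psi]=[\Phi]$ and $\psi_*=\delta_*$. Evaluating at the $n$-th coordinate gives $(\psi_n)_*=\id$. By the uniqueness part and Lemma \ref{lem:diagonal}, the maps $\pi\psi$ and $\Phi$ are unitarily equivalent. After conjugating each $\psi_n$ by a unitary, we may thus assume that $(\psi_n)_n$ represents $\Phi$.

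Each $[\psi_n]$ is invertible by the UCT. So by Theorem \ref{thm:KP}, $\psi_n$ is a point-norm limit of automorphisms with KK-class $[\psi_n]$, and these lie in $\Aut_K(A)$. Let $(a_i)$ be dense in $A$, and choose $\varphi_n\in\Aut_K(A)$ with $\|\varphi_n(a_i)-\psi_n(a_i)\|<1/n$ for $i\le n$. Then $(\varphi_n)_n$ represents $\Phi$.
\end{proof}

\section{Averaging and genericity}\label{sec:generic}

The next lemma is the only computation with anomalous actions that we need.

\begin{lemma}\label{lem:average}
Let $(\alpha,u)$ and $(\beta,w)$ be $\omega$-anomalous actions on $A$, and let $(p_k)_{k\in G}$ be a Rokhlin tower for $\beta$. Put
\[
\theta_k=\beta_k\alpha_k^{-1}\in\Aut(A),\qquad c_{g,k}=\theta_{gk}(u_{g,k})w_{g,k}^*\in\cU(A),
\]
and define a $*$-homomorphism $\Phi\colon A\to A_\infty$ and unitaries $V_g\in A_\infty$ by
\[
\Phi(a)=\sum_{k\in G}p_k\theta_k(a),\qquad V_g=\sum_{k\in G}p_{gk}c_{g,k}.
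\]
Then for all $g,h\in G$,
\begin{equation}\label{eq:cocycle}
\Ad(V_g)\beta_g\Phi=\Phi\alpha_g,\qquad V_g\beta_g(V_h)w_{g,h}V_{gh}^*=\Phi(u_{g,h}).
\end{equation}
\end{lemma}
\begin{proof}
Applying \eqref{eq:mult} first to $\beta$ and then to $\alpha$, we get
\begin{equation}\label{eq:level}
\begin{aligned}
\Ad(c_{g,k})\beta_g\theta_k&=\Ad(\theta_{gk}(u_{g,k}))\beta_{gk}\alpha_k^{-1}\\
&=\theta_{gk}\Ad(u_{g,k})\alpha_{gk}\alpha_k^{-1}=\theta_{gk}\alpha_g.
\end{aligned}
\end{equation}
Next we use \eqref{eq:level} for the pair $(g,hk)$, followed by \eqref{eq:anomaly} for both actions. The scalars $\omega(g,h,k)$ and $\overline{\omega(g,h,k)}$ cancel, and so
\begin{equation}\label{eq:level2}
\begin{aligned}
c_{g,hk}\beta_g(c_{h,k})w_{g,h}
&=c_{g,hk}\,\beta_g\theta_{hk}(u_{h,k})\,\beta_g(w_{h,k})^*w_{g,h}\\
&=\theta_{ghk}\big(\alpha_g(u_{h,k})u_{g,hk}\big)\big(\beta_g(w_{h,k})w_{g,hk}\big)^*w_{g,h}\\
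&=\theta_{ghk}(u_{g,h}u_{gh,k})\,w_{gh,k}^*\\
&=\theta_{ghk}(u_{g,h})\,c_{gh,k}.
\end{aligned}
\end{equation}
Multiply \eqref{eq:level} by $p_{gk}$ and \eqref{eq:level2} by $p_{ghk}$, and sum over $k$. Since the $p_k$ are orthogonal, commute with $A$ and satisfy $\beta_g(p_k)=p_{gk}$, this gives \eqref{eq:cocycle}.
\end{proof}

\begin{theorem}\label{thm:generic}
Suppose that $N\subseteq\Aut(A)$ admits patching. Fix $\omega\in Z^3(G,\bT)$ and a homomorphism $\rho\colon G\to\Aut(A)/N$. Let $X$ be the set of $\omega$-anomalous actions $(\alpha,u)$ on $A$ with $\alpha_gN=\rho(g)$ for all $g$. Then any two elements of $X$ with the Rokhlin property are related by a cocycle conjugacy $(\varphi,v)$ with $\varphi\in N$.
\end{theorem}
\begin{proof}
The set $X$ is closed in $\Aut(A)^G\times\cU(A)^{G\times G}$, hence Polish. As $N$ is normal and contains $\Inn(A)$, the formulas \eqref{eq:moves} define a continuous action on $X$ of the Polish group $\Gamma=\cU(A)^G\rtimes N$. Each element of $\Gamma$ can be written as $\varphi^{-1}v$ with $\varphi\in N$ and $v\in\cU(A)^G$, and $x=\varphi^{-1}v\cdot y$ says that $(\varphi,v)$ is a cocycle conjugacy from $x$ to $y$. Two comeagre subsets of a non-empty Polish space intersect. So it suffices to verify the hypotheses of Lemma \ref{lem:Baire} for every $y=(\beta,w)\in X$ with the Rokhlin property.

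\emph{The orbit of $y$ is dense.} Let $x=(\alpha,u)\in X$, and take $\theta_k$, $c_{g,k}$, $\Phi$ and $V_g$ from Lemma \ref{lem:average}. Since $\theta_k\in N$, the map $\Phi$ is represented by a sequence $\varphi_n\in N$. Lift each $V_g$ to a sequence of unitaries $v_{n,g}\in A$, and put $\gamma_n=\varphi_n^{-1}v_n\in\Gamma$. As the $\varphi_n$ are isometric, \eqref{eq:cocycle} states that
\[
\varphi_n^{-1}\Ad(v_{n,g})\beta_g\varphi_n\to\alpha_g,\qquad
\varphi_n^{-1}\big(v_{n,g}\beta_g(v_{n,h})w_{g,h}v_{n,gh}^*\big)\to u_{g,h}.
\]
In other words, $\gamma_ny\to x$.

\emph{For each neighbourhood $W$ of the identity, $\overline{Wy}$ is a neighbourhood of $y$.} Choose a finite set $F\subset A$ and $\varepsilon>0$ such that $\varphi^{-1}v\in W$ whenever $\|\varphi(a)-a\|<\varepsilon$ and $\|v_g-\eins\|<\varepsilon$ for all $a\in F$ and $g\in G$. The elements $\theta_k$ and $c_{g,k}$ depend continuously on $x$, and they equal $\id$ and $\eins$ when $x=y$. Hence the conditions
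\[
\|\theta_k(a)-a\|<\varepsilon,\qquad\|c_{g,k}-\eins\|<\varepsilon\qquad(a\in F,\ g,k\in G)
\]
define a neighbourhood of $y$ in $X$. For $x$ in this neighbourhood, $a\in F$ and $g\in G$, we have
\begin{align*}
\limsup_n\|\varphi_n(a)-a\|&=\|\Phi(a)-a\|\le\max_k\|\theta_k(a)-a\|<\varepsilon,\\
\limsup_n\|v_{n,g}-\eins\|&=\|V_g-\eins\|\le\max_k\|c_{g,k}-\eins\|<\varepsilon.
\end{align*}
Thus $\gamma_n\in W$ for large $n$, and $x=\lim_n\gamma_ny\in\overline{Wy}$.
\end{proof}

\section{Classification}\label{sec:class}

It remains to reduce non-unital algebras to unital ones and to combine the previous two sections.

\begin{lemma}\label{lem:corner}
Every Rokhlin $\omega$-anomalous action $(\alpha,u)$ on a non-unital UCT Kirchberg algebra $A$ is cocycle conjugate to $(\alpha^0\otimes\id_\bK,u^0\otimes\eins)$ for some Rokhlin $\omega$-anomalous action $(\alpha^0,u^0)$ on a unital UCT Kirchberg algebra $A_0$ with $[\eins_{A_0}]=0$ in $K_0(A_0)$.
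\end{lemma}
\begin{proof}
By \cite{CU81}, each class in $K_0(A)$ is represented by a non-zero projection in $A$, unique up to Murray--von Neumann equivalence. Let $q$ be such a projection of class $0$, and put $A_0=qAq$. As $A$ is stable \cite{ZH92}, Brown's theorem \cite{BR77} lets us identify $A$ with $A_0\otimes\bK$. Let $f_{ij}=\eins\otimes e_{ij}$ be the matrix units.

Both $f_{11}$ and $\alpha_g(f_{11})$ have class $0$, so there is $s_g\in A$ with $s_g^*s_g=\alpha_g(f_{11})$ and $s_gs_g^*=f_{11}$. The series $z_g=\sum_if_{i1}s_g\alpha_g(f_{1i})$ converges strictly to a unitary multiplier with $z_g\alpha_g(f_{ij})z_g^*=f_{ij}$. Replacing $(\alpha,u)$ by $z\cdot(\alpha,u)$, we may assume that each $\alpha_g$ fixes all $f_{ij}$. By \eqref{eq:mult}, each $u_{g,h}$ then commutes with all $f_{ij}$. Hence $\alpha_g=\alpha_g^0\otimes\id$ and $u_{g,h}=u^0_{g,h}\otimes\eins$ for an $\omega$-anomalous action $(\alpha^0,u^0)$ on $A_0$. Multiplication by $f_{11}$ induces a unital equivariant $*$-homomorphism $F_\infty(A)\to(A_0)_\infty\cap A_0'$, so $\alpha^0$ has the Rokhlin property.
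\end{proof}

\begin{theorem}\label{thm:class}
Let $(\alpha,u)$ and $(\beta,w)$ be Rokhlin $\omega$-anomalous actions on UCT Kirchberg algebras $A$ and $B$, either both unital or both non-unital. Let $\kappa\colon K_*(A)\to K_*(B)$ be an isomorphism of graded $G$-modules, with $\kappa[\eins_A]=[\eins_B]$ in the unital case. Then there is a cocycle conjugacy $(\varphi,v)$ from $(\alpha,u)$ to $(\beta,w)$ with $\varphi_*=\kappa$.
\end{theorem}
\begin{proof}
Suppose first that $A$ and $B$ are unital. By the UCT and Theorem \ref{thm:KP}, some isomorphism $A\to B$ induces $\kappa$. Transporting $(\alpha,u)$ along it, we may assume that $A=B$ and $\kappa=\id$. Then $\alpha_g$ and $\beta_g$ agree modulo $\Aut_K(A)$, and the claim follows from Proposition \ref{prop:patching} and Theorem \ref{thm:generic}.

In the non-unital case, Lemma \ref{lem:corner} allows us to assume that the two actions are stabilisations of Rokhlin $\omega$-anomalous actions on unital algebras $A_0$ and $B_0$ whose units have class $0$. Now $\kappa$ is an equivariant isomorphism $K_*(A_0)\to K_*(B_0)$, and it automatically preserves the class of the unit. Apply the unital case and tensor the resulting cocycle conjugacy with $\bK$.
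\end{proof}

\begin{corollary}\label{cor:kernels}
Theorem \ref{thm:A} holds. Moreover, if $\ob(\alpha)=\ob(\beta)$, then every isomorphism of $G$-modules as in that theorem is induced by a conjugacy.
\end{corollary}
\begin{proof}
A conjugacy carries an $\omega$-anomalous lift of $\alpha$ to an $\omega$-anomalous lift of $\beta$. It also induces an equivariant isomorphism on K-theory, which preserves the class of the unit if there is one. So the conditions are necessary. For the converse, choose lifts with a common $\omega$ by Remark \ref{rem:lifts} and apply Theorem \ref{thm:class}.
\end{proof}

\section{Stably finite algebras of real rank zero}\label{sec:finite}

For Theorem \ref{thm:B} we apply Theorem \ref{thm:generic} to the group $\overline{\Inn}(A)$ of approximately inner automorphisms. This also recovers the unital case of \cite[Theorem 4.1]{GPS26}.

\begin{lemma}\label{lem:inn}
For every unital separable $A$, the group $\overline{\Inn}(A)$ admits patching.
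\end{lemma}
\begin{proof}
If $\theta_k=\lim_m\Ad(z_{k,m})$, then the map $\Phi$ in \eqref{eq:patch} is the point-norm limit of the maps $\Ad(\sum_kp_kz_{k,m})\iota$. By Lemma \ref{lem:diagonal}, $\Phi=\Ad(z)\iota$ for a unitary $z\in A_\infty$, and $z$ lifts to a sequence of unitaries.
\end{proof}

The total K-theory $\uK(D)$ is the direct sum of $K_*(D)$ and the groups $K_*(D;\bZ_m)=K_*(D\otimes\cO_{m+1})$ for $m\ge2$; see \cite{DALO96}. This functor is half-exact and continuous, and it is countable on separable algebras. A \emph{$\Lambda$-morphism} is a graded homomorphism respecting the Bockstein operations. KK-classes induce $\Lambda$-morphisms functorially. By the five lemma, a $\Lambda$-morphism that is bijective on $K_*$ is an isomorphism. We quote the following non-equivariant result.

\begin{theorem}\label{thm:TAF}
Let $A$ and $B$ be stably finite C$^*$-algebras as in Theorem \ref{thm:B}. Every $\Lambda$-isomorphism $\uK(A)\to\uK(B)$ that is a unital order isomorphism on $K_0$ is induced by an isomorphism $A\to B$, unique up to approximate unitary equivalence.
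\end{theorem}

Indeed, these algebras have finite decomposition rank \cite{TWW17,CETWW21} and hence are tracially AF \cite{WI07}. The statement is then \cite[Theorem 1.1]{DA04}, combined with \cite{DALO96} and with Elliott's intertwining \cite[Corollary 2.3.4]{RO02}.

The next proposition replaces the cohomological arguments of \cite[Section 5]{GPS26}.

\begin{proposition}\label{prop:total}
Let $\alpha$ and $\beta$ be $G$-kernels on a unital separable UCT C$^*$-algebra $A$. Suppose that $K_*(\alpha)=K_*(\beta)$ and that $\beta$ has the Rokhlin property. Then there is a $\Lambda$-automorphism $\xi$ of $\uK(A)$ that is the identity on $K_*(A)$ and satisfies $\uK(\beta_g)\xi=\xi\uK(\alpha_g)$ for all $g\in G$.
\end{proposition}
\begin{proof}
Choose representing automorphisms $\alpha_g$ and $\beta_g$. Their KK-classes depend multiplicatively on $g$. Exhaust $\uK(A)$ by finite $\alpha$-invariant sets $\emptyset=E_0\subseteq E_1\subseteq\cdots$. Starting from $x_0=[\id_A]$, we construct $x_j\in KK(A,A)$ such that
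\[
(x_j)_*=\id,\qquad[\beta_g]x_j=x_j[\alpha_g]\ \text{ on }E_j,\qquad x_{j+1}=x_j\ \text{ on }E_j
\]
for all $g$ and $j$. The pointwise limit of the $x_j$ on $\uK(A)$ is then the required $\xi$.

Let $(p_k)$ be a Rokhlin tower for $\beta$, and put $\mu_k(a)=p_ka$. Then $\sum_k[\mu_k]=[\iota]$ and $\beta_g\mu_k=\mu_{gk}\beta_g$. Given $x_j$, set
\[
y=\sum_{k\in G}[\mu_k][\beta_k]\,x_j\,[\alpha_k]^{-1}\in KK(A,A_\infty).
\]
Reindexing the sum shows that $[\beta_g]y=y[\alpha_g]$. On $E_j$ and on $K_*(A)$, each $[\beta_k]x_j[\alpha_k]^{-1}$ agrees with $x_j$, so $y$ agrees there with $[\iota]x_j$. In particular $y_*=\iota_*$, and Lemma \ref{lem:KKlift} provides a lift $\tilde y\in KK(A,\ell^\infty(A))$ with $\tilde y_*=\delta_*$. The finitely many elements
\[
\big([\beta_g]\tilde y-\tilde y[\alpha_g]\big)(e)\quad(g\in G,\ e\in E_{j+1}),\qquad\big(\tilde y-[\delta]x_j\big)(e)\quad(e\in E_j)
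\]
lie in the kernel of $\uK(\pi)$. This kernel is the image of $\uK(c_0(A))=\bigoplus_n\uK(A)$. So for large $n$, all these elements are annihilated by the coordinate map $\ev_n\colon\ell^\infty(A)\to A$, and we can take $x_{j+1}=[\ev_n]\tilde y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Necessity follows as in Corollary \ref{cor:kernels}. For the converse, let $\kappa$ be the given isomorphism of $G$-modules. Each of $A$ and $B$ is purely infinite or stably finite \cite[Theorem 4.1.10]{RO02}. The first alternative holds exactly when every element of $K_0$ is positive, so both algebras are of the same kind. Theorem \ref{thm:A} covers the purely infinite case.

In the stably finite case, $\kappa$ is induced by a KK-equivalence and hence, by Theorem \ref{thm:TAF}, by an isomorphism. So we may assume that $A=B$ and $K_*(\alpha)=K_*(\beta)$. Again by Theorem \ref{thm:TAF}, the map $\xi$ of Proposition \ref{prop:total} is induced by an automorphism. Conjugating $\alpha$ by it, we arrange that $\uK(\alpha)=\uK(\beta)$. Choose lifts with a common $\omega$. By the uniqueness part of Theorem \ref{thm:TAF}, they agree modulo $\overline{\Inn}(A)$. Lemma \ref{lem:inn} and Theorem \ref{thm:generic} now show that they are cocycle conjugate.
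\end{proof}

\begin{thebibliography}{99}

\bibitem{BR77} L.~G. Brown, Stable isomorphism of hereditary subalgebras of C$^*$-algebras, \emph{Pacific J. Math.} 71 (1977), 335--348.

\bibitem{CETWW21} J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White and W.~Winter, Nuclear dimension of simple C$^*$-algebras, \emph{Invent. Math.} 224 (2021), 245--290.

\bibitem{CO77} A.~Connes, Periodic automorphisms of the hyperfinite factor of type II$_1$, \emph{Acta Sci. Math. (Szeged)} 39 (1977), 39--66.

\bibitem{CU81} J.~Cuntz, K-theory for certain C$^*$-algebras, \emph{Ann. of Math.} 113 (1981), 181--197.

\bibitem{DA04} M.~Dadarlat, Morphisms of simple tracially AF algebras, \emph{Internat. J. Math.} 15 (2004), 919--957.

\bibitem{DA09} M.~Dadarlat, Continuous fields of C$^*$-algebras over finite dimensional spaces, \emph{Adv. Math.} 222 (2009), 1850--1881.

\bibitem{DALO96} M.~Dadarlat and T.~A. Loring, A universal multicoefficient theorem for the Kasparov groups, \emph{Duke Math. J.} 84 (1996), 355--377.

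\bibitem{EF65} E.~G. Effros, Transformation groups and C$^*$-algebras, \emph{Ann. of Math.} 81 (1965), 38--55.

\bibitem{EK97} D.~E. Evans and A.~Kishimoto, Trace scaling automorphisms of certain stable AF algebras, \emph{Hokkaido Math. J.} 26 (1997), 211--224.

\bibitem{EVGI23} S.~Evington and S.~Gir\'on Pacheco, Anomalous symmetries of classifiable C$^*$-algebras, \emph{Studia Math.} 270 (2023), 73--101.

\bibitem{GA24} J.~Gabe, Classification of $\cO_\infty$-stable C$^*$-algebras, \emph{Mem. Amer. Math. Soc.} 293 (2024); arXiv:1910.06504.

\bibitem{GASA16} E.~Gardella and L.~Santiago, Equivariant $*$-homomorphisms, Rokhlin constraints and equivariant UHF-absorption, \emph{J. Funct. Anal.} 270 (2016), 2543--2590.

\bibitem{GP23} S.~Gir\'on Pacheco, A classification of anomalous actions through model action absorption, arXiv:2310.11537.

\bibitem{GINE23} S.~Gir\'on Pacheco and R.~Neagu, An Elliott intertwining approach to classifying actions of C$^*$-tensor categories, arXiv:2310.18125.

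\bibitem{GPS26} S.~Gir\'on Pacheco and G.~Szab\'o, Classification of anomalous actions of finite groups with the Rokhlin property, arXiv:2608.09517.

\bibitem{IZU04I} M.~Izumi, Finite group actions on C$^*$-algebras with the Rohlin property, I, \emph{Duke Math. J.} 122 (2004), 233--280.

\bibitem{IZU04II} M.~Izumi, Finite group actions on C$^*$-algebras with the Rohlin property, II, \emph{Adv. Math.} 184 (2004), 119--160.

\bibitem{JO80} V.~F.~R. Jones, Actions of finite groups on the hyperfinite type II$_1$ factor, \emph{Mem. Amer. Math. Soc.} 28 (1980), no.~237.

\bibitem{KE95} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{KR07} A.~S. Kechris and C.~Rosendal, Turbulence, amalgamation, and generic automorphisms of homogeneous structures, \emph{Proc. Lond. Math. Soc.} 94 (2007), 302--350.

\bibitem{LIN07} H.~Lin, Weak semiprojectivity in purely infinite simple C$^*$-algebras, \emph{Canad. J. Math.} 59 (2007), 343--371.

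\bibitem{OC85} A.~Ocneanu, \emph{Actions of Discrete Amenable Groups on von Neumann Algebras}, Lecture Notes in Math. 1138, Springer, 1985.

\bibitem{PH12} N.~C. Phillips, The tracial Rokhlin property is generic, arXiv:1209.3859.

\bibitem{RO02} M.~R{\o}rdam, \emph{Classification of Nuclear, Simple C$^*$-algebras}, in Encyclopaedia Math. Sci. 126, Springer, 2002.

\bibitem{RS87} J.~Rosenberg and C.~Schochet, The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor, \emph{Duke Math. J.} 55 (1987), 431--474.

\bibitem{SP07} J.~Spielberg, Weak semiprojectivity for purely infinite C$^*$-algebras, \emph{Canad. Math. Bull.} 50 (2007), 460--468.

\bibitem{SWZ19} G.~Szab\'o, J.~Wu and J.~Zacharias, Rokhlin dimension for actions of residually finite groups, arXiv:1408.6096.

\bibitem{TWW17} A.~Tikuisis, S.~White and W.~Winter, Quasidiagonality of nuclear C$^*$-algebras, \emph{Ann. of Math.} 185 (2017), 229--284.

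\bibitem{WI07} W.~Winter, Simple C$^*$-algebras with locally finite decomposition rank, \emph{J. Funct. Anal.} 243 (2007), 394--425.

\bibitem{ZH92} S.~Zhang, Certain C$^*$-algebras with real rank zero and their corona and multiplier algebras, I, \emph{Pacific J. Math.} 155 (1992), 169--197.

\end{thebibliography}
\end{document}
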